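\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\mult}{\operatorname{mult}}

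\title{Plane curves with many triple points\\ and the containment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that any set of more than $d^2/7$ triple points of a reduced plane curve of degree $d$ is a counterexample to the containment $I^{(3)}\subseteq I^2$. The proof rests on a cohomological criterion which is necessary and sufficient for every finite set of points in the plane.
\end{abstract}

\section*{Introduction}

By theorems of L.~Ein, R.~Lazarsfeld and K.~Smith \cite{ELS} and of M.~Hochster and C.~Huneke \cite{HH}, the ideal $I$ of a finite set of points in the projective plane satisfies $I^{(4)}\subseteq I^2$. Huneke asked whether one always has
$$I^{(3)}\subseteq I^2 .$$
In 2013, M.~Dumnicki, T.~Szemberg and H.~Tutaj-Gasi\'nska \cite{DST} showed that this fails for the $12$ triple points of the dual Hesse arrangement. Further counterexamples came from the Fermat arrangements \cite{HS}, from B\"or\"oczky's arrangement of $12$ real lines \cite{Real}, from the arrangements of Klein and Wiman \cite{BNAL,Sec,Sym}, and from the $21$ reducible polars of Klein's quartic, studied by P.~Pokora and J.~Ro\'e \cite{PR}.

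These curves have very many points of multiplicity at least three. For the same reason they have very negative Harbourne indices, so they also appear in work on the Bounded Negativity Conjecture. It is natural to ask whether an abundance of triple points is by itself a cause of the failure of containment. The known proofs do not tell, since they use the equations, the symmetries or the free resolution of the configuration at hand. Moreover, \L.~Farnik, J.~Kabat, M.~Lampa-Baczy\'nska and Tutaj-Gasi\'nska \cite{FKLT} found two arrangements of $12$ lines with $19$ triple points, of which only one is a counterexample.

Our main result is that, beyond an explicit threshold, the number of triple points alone decides the matter.

\begin{mainthm}
Let $C=V(F)\subset\bbP^2$ be a reduced curve of degree $d$, and let $I$ be the ideal of a set of $s$ points at which $C$ has multiplicity at least $3$. If
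$$s>\frac{d^2}{7},$$
then $F\in I^{(3)}\setminus I^2$.
\end{mainthm}

Nothing is assumed about the components of $C$, about its other singularities, or about the position of the points. To our knowledge, no criterion of this purely numerical kind was known. The bound is exact in degree $9$: it applies to the $12$ points of the dual Hesse arrangement, and the conclusion is false for any $11$ of them. Consequently the best constant lies between $11/81$ and $11/77=1/7$. We do not determine it.

We also obtain the following results.
\begin{enumerate}
\item For an arbitrary finite set of points, $I^{(3)}\subseteq I^2$ holds if and only if certain cup products vanish on the blow-up of the plane at these points.
\item If a curve has only ordinary double and triple points and its Harbourne index is less than $-8/3$, then its triple points are a counterexample. When there are no double points, index less than $-2$ is enough.
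\item For curves with only ordinary double and triple points, the containment also fails whenever $(t^2+t+1)^2$ divides the Alexander polynomial.
\item The containment fails for the whole singular locus of every iterated preimage of Klein's arrangement under the gradient map of Klein's quartic. For the first preimage this was verified by computer in \cite{PR}, where it was left without a conceptual proof.
\end{enumerate}

The closest earlier general result is A.~Seceleanu's homological criterion \cite{Sec}, which takes an explicit form for ideals with three generators of the same degree; see also \cite{DS} and the survey \cite{SzSz}. None of our proofs uses a computer.

Section~\ref{sec:prelim} fixes the notation and recalls the behavior of containment under pull-back. In Section~\ref{sec:criterion} we prove the cohomological criterion, and in Section~\ref{sec:main} the Main Theorem. The remaining sections contain applications to Harbourne indices and line arrangements (Section~\ref{sec:h-index}) and to Alexander polynomials (Section~\ref{sec:alexander}), a treatment of Klein's arrangement and its preimages (Section~\ref{sec:klein}), and some closing remarks (Section~\ref{sec:remarks}).

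The ground field is $\bbC$, except in Remark~\ref{rmk:char}.

\section{Blow-ups and pull-backs}\label{sec:prelim}

Let $S=\bbC[x,y,z]$. Throughout, $Z\subset\bbP^2$ is a set of $s\ge1$ points, $I\subset S$ is its ideal and $\cI$ is its ideal sheaf. The symbolic power $I^{(m)}$ is spanned by the forms with multiplicity at least $m$ at every point of $Z$.

Let $\pi:X\to\bbP^2$ be the blow-up of $Z$. We write $H$ for the pull-back of a line and $E=\sum_{p\in Z}E_p$ for the exceptional divisor, so that $K_X=-3H+E$. For all $i,j$ and all $m\ge0$ one has
\begin{equation}\label{eq:coh}
H^i(X,jH-mE)=H^i(\bbP^2,\cI^m(j)),\qquad H^i(X,jH+E)=H^i(\bbP^2,\cO(j)).
\end{equation}
In particular, a form of degree $d$ in $I^{(3)}$ is a section of $\cO_X(dH-3E)$. Serre duality gives
\begin{equation}\label{eq:dual}
H^1(X,2E-tH)\cong H^1(\bbP^2,\cI(t-3))^\vee .
\end{equation}
Thus $H^1(X,2E-tH)$ is the space of linear relations among the conditions which $Z$ imposes on curves of degree $t-3$.

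S.~Akesseh \cite{Ake} showed that containments and their failures are preserved by finite morphisms of the plane. We need a slightly more precise statement.

\begin{lemma}\label{lem:pullback}
Let $g=[g_0:g_1:g_2]:\bbP^2\to\bbP^2$ be a finite morphism which is unramified over $Z$. Let $J$ be the Jacobian determinant of $g_0,g_1,g_2$, let $I'$ be the ideal of $g^{-1}(Z)$, and let $F$ be a form.
\begin{enumerate}
\item If $F\in I^2$, then $g^*F\in (I')^2$.
\item If $F\notin I^2$, then $J\cdot g^*F\notin (I')^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $g^*(I)\subseteq I'$.

For the second, recall that $S$ is a free module over $g^*(S)=\bbC[g_0,g_1,g_2]$. Hence $g^*(I)S$ has projective dimension one, as $I$ does, and so it is saturated. It defines a reduced scheme, because $g$ is unramified over $Z$. Therefore $I'=g^*(I)S$.

The Jacobian $J$ spans the socle of $S/(g_0,g_1,g_2)$, see \cite{SS}. In particular it is non-zero there, so it belongs to a homogeneous basis $\mathcal B$ of $S$ over $g^*(S)$. The claim now follows from the decomposition $(I')^2=\bigoplus_{b\in\mathcal B}g^*(I^2)\,b$.
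\end{proof}

\section{A cohomological criterion}\label{sec:criterion}

A form $F\in I^{(3)}$ of degree $d$ defines, for every $t\in\bbZ$, a multiplication map
$$\mu_t:H^1(X,2E-tH)\longrightarrow H^1(X,(d-t)H-E).$$

\begin{theorem}\label{thm:criterion}
A form $F\in I^{(3)}$ belongs to $I^2$ if and only if $\mu_t=0$ for all $t\in\bbZ$.
\end{theorem}

\begin{proof}
Take a minimal graded free resolution
$$0\longrightarrow P\longrightarrow Q\overset{f}{\longrightarrow} I\longrightarrow0,\qquad f=(f_1,\dots,f_n).$$
Let $\cP\subset\cQ$ be the pull-backs to $X$ of the vector bundles associated with $P$ and $Q$. Both are direct sums of line bundles $\cO_X(jH)$. Put
$$\cG=\cP+\cQ(-E)\subset\cQ .$$

We first describe $\cG$ locally. Let $u,v$ be local coordinates at $p\in Z$. Near $p$ the resolution is the direct sum of the Koszul complex of $u,v$ and a trivial complex. So there is a frame $e_1,\dots,e_n$ of $Q$ near $p$ with
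$$f(e_1)=u,\qquad f(e_2)=v,\qquad f(e_i)=0\ \text{ for } i\ge3,$$
and $ue_2-ve_1,e_3,\dots,e_n$ is a frame of $P$. Hence, in a neighborhood of $E_p$,
\begin{equation}\label{eq:localG}
\cG=\cO_X(-E)e_1\oplus\cO_X(-E)e_2\oplus\cO_Xe_3\oplus\dots\oplus\cO_Xe_n .
\end{equation}
Thus $\cG$ is locally free and $\cQ/\cG\cong\cO_E^{\oplus2}$. As sections of $\cO_X(-E)$, the functions $u,v$ have no common zero near $E_p$. It follows that $f$ induces an exact sequence of vector bundles
\begin{equation}\label{eq:ext}
0\longrightarrow\cP\longrightarrow\cG\longrightarrow\cO_X(-2E)\longrightarrow0 .
\end{equation}
Let $\xi\in H^1(X,\cP(2E))$ be its class.

\smallskip
\emph{Step 1: all the maps $\mu_t$ vanish if and only if $F\xi=0$.}
Each component of $\xi$ lies in some $H^1(X,2E-tH)$, which gives one implication. For the other, dualize the inclusion $\cG\subset\cQ$ to obtain
$$0\longrightarrow\cQ^\vee\longrightarrow\cG^\vee\longrightarrow\cO_E(E)^{\oplus2}\longrightarrow0 .$$
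The sheaf $\cO_E(E)$ has degree $-1$ on each $E_p$, so it has no cohomology. Therefore
$$H^1(X,\cG^\vee(-tH))=H^1(X,\cQ^\vee(-tH))=0 .$$
The dual of \eqref{eq:ext} now shows that the connecting map
$$\operatorname{Hom}(\cP,\cO_X(-tH))\longrightarrow H^1(X,2E-tH)$$
is surjective. In other words, every class in $H^1(X,2E-tH)$ is an $S$-linear combination of the components of $\xi$. So $F\xi=0$ implies $\mu_t=0$.

\smallskip
\emph{Step 2: $F\xi=0$ if and only if $F\in I^2$.}
Twist \eqref{eq:ext} by $dH-E$. The class $F\xi$ is then the obstruction to lifting $F\in H^0(X,dH-3E)$ to a section of $\cG(dH-E)$. Such a lift is in particular a section of $\cQ(dH-E)$, that is, a vector $(b_1,\dots,b_n)$ of forms in $I$, and it satisfies $\sum b_if_i=F$. So $F\xi=0$ implies $F\in I^2$.

Conversely, let $F\in I^2$. Write $F=\sum_{i,j} m_{ij}f_if_j$ with homogeneous coefficients satisfying $m_{ij}=m_{ji}$. We regard $m=(m_{ij})$ as a symmetric element of $Q\otimes Q$ and put $b=(\mathrm{id}\otimes f)(m)\in Q$, so that $f(b)=F$. Let $m'_{ij}=m'_{ji}$ be the coefficients of $m$ in the frame $e_1,\dots,e_n$ at a point $p\in Z$. Then
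$$F=m'_{11}u^2+2m'_{12}uv+m'_{22}v^2,\qquad b=\sum_{i=1}^n(m'_{i1}u+m'_{i2}v)\,e_i .$$
Since $F$ has multiplicity at least $3$ at $p$, the functions $m'_{11},m'_{12},m'_{22}$ vanish at $p$. So the first two coordinates of $b$ vanish at $p$ to order at least $2$, and the others to order at least $1$. By \eqref{eq:localG}, $b$ is a section of $\cG(dH-E)$. It lifts $F$, and hence $F\xi=0$.
\end{proof}

Put $t'=d+3-t$. By Serre duality, $\mu_t$ corresponds to the bilinear form
\begin{equation}\label{eq:form}
H^1(X,2E-tH)\times H^1(X,2E-t'H)\longrightarrow H^2(X,K_X)=\bbC,\qquad (w,w')\longmapsto F\cdot(w\cup w'),
\end{equation}
which is alternating when $t=t'$. Since $H^2(X,4E-(d+3)H)$ is dual to the degree $d$ part of $I^{(3)}$, we get the following.

\begin{corollary}
The containment $I^{(3)}\subseteq I^2$ holds if and only if the cup product
$$H^1(X,2E-tH)\times H^1(X,2E-t'H)\longrightarrow H^2(X,4E-(t+t')H)$$
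is zero for all integers $t,t'$.
\end{corollary}

This may be seen as a geometric counterpart of J.~Herzog's description of $I^{(2)}/I^2$ through the second exterior power of the canonical module \cite{Her}. Its advantage is that the kernel of $\mu_t$ can be read on the curve defined by $F$.

\begin{corollary}\label{cor:sections}
Let $F\in I^{(3)}\cap I^2$ be a non-zero form of degree $d$, and let $\Gamma\in|dH-3E|$ be its divisor on $X$. Then, for all $j<d$,
$$h^0(\Gamma,\cO_\Gamma(jH-E))=h^0(\cI(j))+h^1(\cI(d-3-j)).$$
\end{corollary}

\begin{proof}
Take cohomology in
$$0\longrightarrow\cO_X(2E-(d-j)H)\overset{F}{\longrightarrow}\cO_X(jH-E)\longrightarrow\cO_\Gamma(jH-E)\longrightarrow0 .$$
The first sheaf has no sections, and $\mu_{d-j}=0$ by Theorem~\ref{thm:criterion}. Now apply \eqref{eq:coh} and \eqref{eq:dual}.
\end{proof}

\section{Curves with many triple points}\label{sec:main}

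The dualizing sheaf of $\Gamma$ is $\cO_\Gamma((d-3)H-2E)$, so for $j$ close to $d/2$ the bundle $\cO_\Gamma(jH-E)$ is close to a theta characteristic. If $F\in I^2$, Corollary~\ref{cor:sections} gives it at least about $s-d^2/8$ sections. On the other hand, the arithmetic genus of $\Gamma$ is about $d^2/2-3s$. We shall bound the number of sections by about a quarter of the genus, which is twice as good as Clifford's bound. Comparing the two estimates yields the constant $1/7$.

We count sections by restricting to a line, as in Castelnuovo's method. Since $\Gamma$ may be reducible, we replace the uniform position principle by a linear version of Kneser's addition theorem. Results of this type, and the argument below, are found in \cite{HLX,MZ}.

For subspaces $A,B$ of the algebra $\bbC^n$, let $AB$ denote the span of the coordinatewise products $ab$ with $a\in A$ and $b\in B$.

\begin{lemma}\label{lem:kneser}
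Let $U\subseteq\bbC^n$ be a subspace such that every non-zero vector of $U^2$ has at least $\delta\ge1$ non-zero coordinates. Then
$$\dim U^2\ge2\dim U-\frac n\delta .$$
\end{lemma}

\begin{proof}
We may assume that $U\neq0$ and that no coordinate vanishes identically on $U$. Then $U$ contains an invertible vector, and after dividing by it we may assume $1\in U$.

Consider the pairs of subspaces $(A,B)$ with
$$1\in A\cap B,\qquad AB\subseteq U^2,\qquad\dim A+\dim B=2\dim U .$$
The pair $(U,U)$ is one of them. Choose one with $\dim A$ minimal. If $b\in B$ is invertible, then $(A\cap b^{-1}B,\ bA+B)$ satisfies the same three conditions, so $bA\subseteq B$ by minimality. The invertible elements of $B$ span $B$, and hence $AB\subseteq B$.

Since $1\in B$, the algebra $R$ generated by $A$ is contained in $B$. Since $1\in A$, we have $B\subseteq U^2$. Now $R$ is spanned by the indicator vectors of the blocks of a partition of $\{1,\dots,n\}$. These vectors lie in $U^2$, so each block has at least $\delta$ elements. Thus $\dim A\le\dim R\le n/\delta$, and
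$$\dim U^2\ge\dim B\ge2\dim U-n/\delta. $$
\end{proof}

\begin{proposition}\label{pro:estimate}
Let $C=V(F)$ be a reduced curve of even degree $d\ge4$ with $F\in I^{(3)}\cap I^2$. Then
$$7s\le d^2+\frac d2+d\log d .$$
\end{proposition}

\begin{proof}
Let $\Gamma\in|dH-3E|$ be the divisor of $F$, and put
$$M_i=H^0(\Gamma,\cO_\Gamma(iH-E)),\qquad N_l=H^0(\Gamma,\cO_\Gamma(lH-2E)),\qquad j=\frac d2-2 .$$
By Corollary~\ref{cor:sections}, we have $M_i=0$ for $i\ll0$, and
\begin{equation}\label{eq:lower}
\dim M_j\ge h^1(\cI(d/2-1))\ge s-\frac{d(d+2)}8 .
\end{equation}

\emph{Step 1: the spaces $N_l$.}
The kernel of $\cO_X(lH-2E)\to\cO_\Gamma(lH-2E)$ is $\cO_X((l-d)H+E)$. For $l<d$, its $H^0$ and $H^1$ vanish by \eqref{eq:coh}. Therefore
\begin{equation}\label{eq:N}
N_l=(I^{(2)})_l\qquad\text{for all } l<d .
\end{equation}

Write $\Gamma=\tilde C+\sum_p(m_p-3)E_p$, where $\tilde C$ is the strict transform of $C$ and $m_p=\mult_pC$. The kernel of $\cO_\Gamma\to\cO_{\tilde C}$ has a filtration with quotients $\cO_{E_p}(-\tilde C-iE_p)$, for $0\le i\le m_p-4$. These have degree $i-m_p<0$. So $h^0(\cO_\Gamma)\le h^0(\cO_{\tilde C})\le d$, because $\tilde C$ is reduced and has at most $d$ components. By Serre duality,
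$$h^1(\cI^2(d-3))=h^1(X,K_X+\Gamma)=h^1(X,-\Gamma)=h^0(\cO_\Gamma)-1\le d-1 .$$
The ideal sheaf $\cI^2$ has colength $3s$, and we conclude that
\begin{equation}\label{eq:upper}
\dim N_{d-3}\le\binom{d-1}2-3s+d-1 .
\end{equation}

\emph{Step 2: restriction to a line.}
Let $\Lambda$ be a line which avoids $Z$ and meets $C$ in a set $\Sigma$ of $d$ distinct points. Along $\Sigma$ we trivialize $\cO_X(E)$ by its canonical section, and $\cO_X(H)$ by a linear form $\lambda$ with no zero on $\Sigma$. Let
$$U_i\subseteq\bbC^\Sigma\qquad\text{and}\qquad W_l\subseteq\bbC^\Sigma$$
be the images of $M_i$ and $N_l$ under restriction to $\Sigma$.

The equation of $\Lambda$ is a non-zero-divisor on $\Gamma$ and cuts out $\Sigma$. Hence the kernels of the two restriction maps are isomorphic to $M_{i-1}$ and $N_{l-1}$. Multiplication of sections, and multiplication by $\lambda$, give
$$U_i^2\subseteq W_{2i}\subseteq W_{2i+1}.$$
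By \eqref{eq:N} we have $N_l=0$ for $l<0$, and it follows that $U_i=0$ for $i<0$. As $2j+1=d-3$, we obtain
\begin{equation}\label{eq:sums}
\dim M_j=\sum_{i=0}^j\dim U_i,\qquad
\dim N_{d-3}=\sum_{l=0}^{d-3}\dim W_l\ge2\sum_{i=0}^j\dim U_i^2 .
\end{equation}

Let $0\le i\le j$. By \eqref{eq:N}, a non-zero vector of $W_{2i}$ is the restriction of a form of degree $2i$ which does not vanish identically on $\Lambda$. So it has at least $d-2i$ non-zero coordinates, and Lemma~\ref{lem:kneser} gives
$$\dim U_i^2\ge2\dim U_i-\frac d{d-2i}.$$
Substituting this in \eqref{eq:sums}, we get
\begin{equation}\label{eq:clifford}
\dim N_{d-3}\ge4\dim M_j-d\sum_{a=2}^{d/2}\frac1a\ge4\dim M_j-d\log d .
\end{equation}

\emph{Step 3: conclusion.}
Inequalities \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:clifford} combine to
$$4s-\frac{d(d+2)}2-d\log d\le\frac{(d-1)(d-2)}2-3s+d-1,$$
which is the claim.
\end{proof}

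The error term can be removed by a ramified cover, a device used for Harbourne constants in \cite{PR2}.

\begin{proof}[Proof of the Main Theorem]
Clearly $F\in I^{(3)}$. Suppose that $F\in I^2$. Choose coordinates such that the triangle $xyz=0$ contains no point of $Z$ and no component of $C$. For an even integer $e\geq 2$, let $g=[x^e:y^e:z^e]$.

The curve $V(g^*F)$ is reduced of degree $ed$, and it has multiplicity at least $3$ at the $e^2s$ points of $g^{-1}(Z)$. By Lemma~\ref{lem:pullback}, its equation lies in the square of the ideal of these points. Proposition~\ref{pro:estimate} gives
$$7e^2s\le e^2d^2+\frac{ed}2+ed\log(ed).$$
Dividing by $e^2$ and letting $e\to\infty$, we find $7s\le d^2$, a contradiction.
\end{proof}

The dual Hesse arrangement
$$F=(x^3-y^3)(y^3-z^3)(z^3-x^3)$$
has $12>81/7$ triple points, so the Main Theorem contains the example of \cite{DST}. Here not a single point can be spared.

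\begin{proposition}\label{pro:sharp}
If $Z$ consists of $11$ of the triple points of the dual Hesse arrangement $V(F)$, then $F\in I^2$. Consequently there are reduced curves of arbitrarily large degree $d$ whose equation lies in the square of the ideal of $\frac{11}{81}d^2$ of their triple points.
\end{proposition}

\begin{proof}
Six of the nine lines contain four points of $Z$ each, so no cubic contains $Z$. Thus $h^1(\cI(3))=1$. Since $h^1(\cI(j))$ decreases strictly for $j\ge0$ until it reaches zero, it vanishes for $j\ge4$.

Consider the forms \eqref{eq:form}, where $t+t'=12$. By \eqref{eq:dual}, one of the two spaces is zero unless $t=t'=6$. In that case we have an alternating form on a one-dimensional space, which is zero as well. Theorem~\ref{thm:criterion} gives $F\in I^2$.

For the last claim, pull back by the morphisms $g$ used in the previous proof.
\end{proof}

\section{Harbourne indices and line arrangements}\label{sec:h-index}

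The following invariants were introduced in \cite{BNAL} in order to study the Bounded Negativity Conjecture on blow-ups of the plane.

\begin{definition}
The Harbourne constant of a reduced curve $C$ of degree $d$ at a finite set $Z$ is
$$H(C,Z)=\frac{d^2-\sum_{p\in Z}\mult_p(C)^2}{|Z|}.$$
For a singular curve with ordinary singularities, the Harbourne index is $h(C)=H(C,\Sing(C))$.
\end{definition}

Nodal rational curves have indices tending to $-2$, and curves beyond this value are the exceptional ones; see \cite{BNAL,DHS}. At triple points, $-2$ is precisely the threshold given by the Main Theorem.

\begin{corollary}
Let $C=V(F)$ be a reduced curve. Then $F\in I^{(3)}\setminus I^2$ in each of the following cases.
\begin{enumerate}
\item The set $Z$ consists of points of multiplicity $3$ on $C$, and $H(C,Z)<-2$.
\item The curve $C$ has only ordinary double and triple points, $h(C)<-8/3$, and $Z$ is the set of triple points.
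\end{enumerate}
\end{corollary}

\begin{proof}
In the first case the hypothesis reads $d^2-9s<-2s$.

In the second case, let $t_2$ and $t_3$ be the numbers of double and triple points. The hypothesis reads $3d^2<4t_2+19t_3$. Intersecting $C$ with a general polar gives $2t_2+6t_3\le d(d-1)$. Hence $3d^2<2d^2+7t_3$.
\end{proof}

For an arrangement of $d$ lines with only double and triple points one has $t_2+3t_3=\binom d2$. So the failure of containment can be forced by the number of double points.

\begin{corollary}
If an arrangement of $d$ lines has only double and triple points and $t_2<d(d-7)/14$, then the ideal of its triple points satisfies $I^{(3)}\not\subseteq I^2$.
\end{corollary}

Such arrangements exist in every large degree.

\begin{corollary}\label{cor:cubic}
Let $A$ be a subgroup of order $d\ge21$ of a smooth plane cubic, with a flex as the origin. The triple points of the arrangement of $d$ lines dual to $A$ are a counterexample to $I^{(3)}\subseteq I^2$, and so is every subset of more than $d^2/7$ of them.
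\end{corollary}

\begin{proof}
The triple points correspond to the three-element subsets of $A$ with sum zero. Their number is
$$\frac{d^2-3d+2\,|A[3]|}6>\frac{d(d-3)}6\ge\frac{d^2}7 .$$
\end{proof}

Cyclic subgroups of every order exist on real cubics, so this gives real counterexamples for all $d\ge21$. The same conclusion holds for B\"or\"oczky's arrangements of $d\ge21$ lines, which have $\lfloor d(d-3)/6\rfloor+1$ triple points.

\begin{remark}
Pokora and Ro\'e \cite[Section~7]{PR} observed that one polynomial can witness the failure of containment for several nested sets of points. In Corollary~\ref{cor:cubic} this happens on a large scale. As $d$ grows, almost one seventh of the triple points may be discarded, and they may be chosen at will.
\end{remark}

\section{Alexander polynomials}\label{sec:alexander}

Below the threshold $d^2/7$, the cup product can sometimes be detected by Hodge theory. Let $C=V(F)$ be a reduced curve of degree $3n$ with $k$ components and only ordinary double and triple points, and let $Z$ be the set of triple points. By a theorem of A.~Libgober \cite{Lib}, the Alexander polynomial of $C$ is
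$$(t-1)^{k-1}(t^2+t+1)^q,\qquad\text{where } q=h^1(\cI(2n-3)).$$

\begin{theorem}
If $q\ge2$, then $F\in I^{(3)}\setminus I^2$.
\end{theorem}

\begin{proof}
Put $\cL=\cO_X(nH-E)$. The section $F$ of $\cL^3$ has a nodal zero divisor. It defines a cyclic triple cover of $X$ with structure sheaf $\cO_X\oplus\cL^{-1}\oplus\cL^{-2}$, whose only singularities are rational double points. Let $Y$ be the minimal resolution of this cover, and let $\sigma$ be a generator of the covering group.

By \eqref{eq:coh} and \eqref{eq:dual}, the space $H^1(Y,\cO_Y)$ equals $H^1(X,\cL^{-2})$ and has dimension $q$. In particular $\sigma$ acts on it, and on the conjugate space $H^0(Y,\Omega^1_Y)$, as multiplication by a primitive cube root of unity. The product in $H^2(Y,\cO_Y)$ of two classes $w,w'\in H^1(X,\cL^{-2})$ is $(Fw)\cup w'$.

Suppose that $F\in I^2$. Then $Fw=0$ by Theorem~\ref{thm:criterion}, so all these products vanish. By conjugation, any two holomorphic $1$-forms on $Y$ have zero wedge product. Since $q\ge2$, the Castelnuovo--de Franchis theorem gives a fibration $Y\to B$ with connected fibers over a curve of genus at least $2$.

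The fibers are the integral curves of a $1$-form which $\sigma$ multiplies by a scalar. So $\sigma$ descends to an automorphism of $B$. This automorphism acts on $H^0(B,\Omega^1_B)$ as a primitive cube root of unity, and hence it has order $3$ and preserves every fiber of the canonical map. This is impossible, because the canonical map has degree at most $2$ onto its image.
\end{proof}

The hypothesis cannot be weakened to $q\ge1$. For general forms $f,g$ of degree $n$, the curve $F=fg(f+g)$ has $I=(f,g)$ and $q=1$, and $F\in I^2$.

\section{Klein's arrangement and its iterated preimages}\label{sec:klein}

Klein's arrangement has $21$ lines and $49<21^2/7$ singular points, so the Main Theorem does not apply to it. The same is true of Wiman's arrangement and of the Fermat arrangements of more than nine lines. The failure of containment is known in these cases \cite{HS,Sec,Sym}. We begin with a short proof which covers all of them.

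\begin{proposition}\label{pro:jacobian}
Suppose that $I$ is minimally generated by three forms $f_0,f_1,f_2$ of the same degree $n$. Then their Jacobian determinant $J$ satisfies $J\in I^{(2)}\setminus I^2$.
\end{proposition}

\begin{proof}
Put $L=nH-E$. The three forms define a morphism $\varphi:X\to\bbP^2$ with $\varphi^*\cO(1)=\cO_X(L)$. It is generically finite, since $Z$ is not a complete intersection and so $L^2=n^2-s>0$. The trace $\varphi_*\omega_X\to\omega_{\bbP^2}$ gives maps
$$\operatorname{Tr}_j:H^0(X,K_X+jL)\longrightarrow H^0(\bbP^2,\omega_{\bbP^2}(j)),$$
under which multiplication by $f_i$ becomes multiplication by the $i$-th coordinate.

Let $\Omega$ be a generator of $H^0(\omega_{\bbP^2}(3))$. Up to a non-zero constant, $J$ is the section $\varphi^*\Omega$ of $K_X+3L=(3n-3)H-2E$. So $J\in I^{(2)}$, and $\operatorname{Tr}_3(J)\ne0$ because $\operatorname{Tr}_3(\varphi^*\Omega)=(\deg\varphi)\,\Omega$.

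On the other hand, a form of degree $3n-3$ in $I^2$ is a sum $\sum a_{ij}f_if_j$ with $a_{ij}\in S_{n-3}=H^0(X,K_X+L)$. Its trace is zero, because $\operatorname{Tr}_1(a_{ij})$ lies in $H^0(\omega_{\bbP^2}(1))=0$.
\end{proof}

\begin{corollary}\label{cor:reflection}
Let $V(F)$ be Klein's arrangement, Wiman's arrangement, or the Fermat arrangement $(x^m-y^m)(y^m-z^m)(z^m-x^m)=0$ with $m\ge3$, and let $Z$ be its singular locus. Then $F\in I^{(3)}\setminus I^2$.
\end{corollary}

\begin{proof}
These arrangements have no double points. By \cite{HS,Sec,Sym}, the ideal $I$ is minimally generated by three forms of degree $n=8$, $16$ and $m+1$, respectively. In each case there are $3n-3$ lines, and each line contains $n$ points of $Z$. So every line is contracted by $\varphi$ and divides $J$. Hence $J$ is a non-zero constant multiple of $F$.
\end{proof}

From now on $Z$ is the singular locus of Klein's arrangement $V(\Phi_{21})$, and we follow the notation of \cite{PR}. The gradient map of Klein's quartic $x^3y+y^3z+z^3x$ is
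$$\nabla=[3x^2y+z^3:3y^2z+x^3:3z^2x+y^3].$$
Its Jacobian determinant is $-54\,\Phi_6$, where
$$\Phi_6=xy^5+yz^5+zx^5-5x^2y^2z^2 .$$

We use the following facts from \cite{PR}, where $\zeta$ is a primitive seventh root of unity. Klein's group $G\subset\operatorname{SL}_3(\bbZ[\zeta,1/7])$ fixes $\Phi_6$ and contains the cyclic permutations of the coordinates. The set $Z$ is defined over $\bbQ$, and it is the union of the $G$-orbits of $[1:1:1]$ and $[1:\eta:-1-\eta]$, with $\eta=\zeta^3+\zeta^4$. Finally, the curves
$$C_k=V\bigl((\nabla^k)^*\Phi_{21}\bigr),\qquad k\ge1,$$
are reduced, and $C_1$ is the arrangement of the $21$ reducible polars.

\begin{lemma}\label{lem:unramified}
Every iterate $\nabla^k$ is unramified over $Z$.
\end{lemma}

\begin{proof}
Fix a place of $\overline{\bbQ}$ above $3$, and let $\bar Z\subset\bbP^2(\overline{\bbF}_3)$ be the reduction of $Z$. The map $\nabla$ reduces to the morphism $[z^3:x^3:y^3]$, which is injective on points. The finite set $\bar Z$ is stable under Frobenius and under cyclic permutations of the coordinates, so it is its own preimage under this morphism. Therefore every iterated preimage of a point of $Z$ reduces to a point of $\bar Z$.

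By the chain rule, it remains to show that $\Phi_6$ has no zero on $\bar Z$. Since $G$ is defined over $\bbZ[\zeta,1/7]$, it suffices to check one point of each orbit. First, $\Phi_6(1,1,1)=-2$. Next, we have the identity
$$\Phi_6(1,t,-1-t)=c(t)^2-2(t^2+t+1)^3,\qquad c(t)=t^3+t^2-2t-1,$$
and $c(\eta)=0$. Hence $\Phi_6(1,\eta,-1-\eta)\equiv(\eta-1)^6$ modulo $3$. This is non-zero at our place, because $c(1)=-1$.
\end{proof}

\begin{theorem}
Let $k\ge1$, and let $T$ be any set of points with
$$\nabla^{-k}(Z)\subseteq T\subseteq\Sing(C_k).$$
If $J_k$ denotes the Jacobian determinant of $\nabla^k$, then the ideal $I_T$ of $T$ satisfies
$$J_k\cdot(\nabla^k)^*\Phi_{21}\in I_T^{(3)}\setminus I_T^2 .$$
\end{theorem}

\begin{proof}
Let $p$ be a singular point of $C_k$. If $J_k(p)=0$, the product has multiplicity at least $3$ at $p$. Otherwise $\nabla^k$ is a local isomorphism at $p$, so $\nabla^k(p)\in Z$ and $C_k$ itself has multiplicity at least $3$ at $p$. Thus the product lies in $I_T^{(3)}$.

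Let $I'$ be the ideal of $\nabla^{-k}(Z)$. By Corollary~\ref{cor:reflection} and Lemmas~\ref{lem:unramified} and~\ref{lem:pullback}, the product does not lie in $(I')^2$. Since $I_T\subseteq I'$, it does not lie in $I_T^2$.
\end{proof}

The case $k=1$, $T=\Sing(C_1)$ is the statement checked by computer in \cite[Section~6]{PR}.

\section{Final remarks}\label{sec:remarks}

\begin{remark}
The Main Theorem extends to hypersurfaces. Let $V(F)\subset\bbP^N$ be reduced of degree $d$, with multiplicity at least $3$ along a reduced subvariety $Y$ of pure codimension $2$ and of degree greater than $d^2/7$. Restriction to a general plane shows that $F\in I_Y^{(3)}\setminus I_Y^2$.
\end{remark}

\begin{remark}\label{rmk:char}
Theorem~\ref{thm:criterion} and the Main Theorem hold, with the same proofs, over any algebraically closed field of characteristic different from $2$. One only has to choose the exponent $e$ prime to the characteristic. Division by $2$ is used in Step~2 of the proof of Theorem~\ref{thm:criterion}, and it cannot be avoided. Indeed, in characteristic $2$ the containment $I^{(3)}\subseteq I^2$ always holds (see \cite{SzSz}), while a general plane projection of the points of $\bbP^3(\bbF_2)$ is dual to an arrangement of $15$ lines with $35>15^2/7$ triple points.
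\end{remark}

Our results show that strong negativity at triple points forces the failure of containment. They give no lower bound for Harbourne indices, and they do not address the Bounded Negativity Conjecture itself. They also leave open the following.

\begin{question}
What is the smallest constant $c$ such that the Main Theorem holds under the hypothesis $s>cd^2$? By Proposition~\ref{pro:sharp}, we have $11/81\le c\le1/7$.
\end{question}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Ake} S.~Akesseh, Ideal containments under flat extensions, \emph{J. Algebra} 492 (2017), 44--51.

\bibitem{BNAL} Th.~Bauer, S.~Di~Rocco, B.~Harbourne, J.~Huizenga, A.~Lundman, P.~Pokora and T.~Szemberg, Bounded negativity and arrangements of lines, \emph{Int. Math. Res. Not.} (2015), 9456--9471.

\bibitem{Sym} Th.~Bauer, S.~Di~Rocco, B.~Harbourne, J.~Huizenga, A.~Seceleanu and T.~Szemberg, Negative curves on symmetric blowups of the projective plane, resurgences, and Waldschmidt constants, \emph{Int. Math. Res. Not.} (2019), 7459--7514.

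\bibitem{Real} A.~Czapli\'nski, A.~G\l\'owka, G.~Malara, M.~Lampa-Baczy\'nska, P.~\L uszcz-\'Swidecka, P.~Pokora and J.~Szpond, A counterexample to the containment $I^{(3)}\subset I^2$ over the reals, \emph{Adv. Geom.} 16 (2016), 77--82.

\bibitem{DHS} A.~Dimca, B.~Harbourne and G.~Sticlaru, On the Bounded Negativity Conjecture and singular plane curves, arXiv:2101.07187.

\bibitem{DS} B.~Drabkin and A.~Seceleanu, Singular loci of reflection arrangements and the containment problem, \emph{Math. Z.} 299 (2021), 867--895.

\bibitem{DST} M.~Dumnicki, T.~Szemberg and H.~Tutaj-Gasi\'nska, Counterexamples to the $I^{(3)}\subset I^2$ containment, \emph{J. Algebra} 393 (2013), 24--29.

\bibitem{ELS} L.~Ein, R.~Lazarsfeld and K.~E.~Smith, Uniform bounds and symbolic powers on smooth varieties, \emph{Invent. Math.} 144 (2001), 241--252.

\bibitem{FKLT} \L.~Farnik, J.~Kabat, M.~Lampa-Baczy\'nska and H.~Tutaj-Gasi\'nska, Containment problem and combinatorics, \emph{J. Algebraic Combin.} 50 (2019), 39--47.

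\bibitem{HS} B.~Harbourne and A.~Seceleanu, Containment counterexamples for ideals of various configurations of points in $\bbP^N$, \emph{J. Pure Appl. Algebra} 219 (2015), 1062--1072.

\bibitem{Her} J.~Herzog, Ein Cohen--Macaulay-Kriterium mit Anwendungen auf den Konormalenmodul und den Differentialmodul, \emph{Math. Z.} 163 (1978), 149--162.

\bibitem{HH} M.~Hochster and C.~Huneke, Comparison of symbolic and ordinary powers of ideals, \emph{Invent. Math.} 147 (2002), 349--369.

\bibitem{HLX} X.-D.~Hou, K.~H.~Leung and Q.~Xiang, A generalization of an addition theorem of Kneser, \emph{J. Number Theory} 97 (2002), 1--9.

\bibitem{Lib} A.~Libgober, Alexander invariants of plane algebraic curves, in \emph{Singularities, Part 2 (Arcata, 1981)}, Proc. Sympos. Pure Math. 40, Amer. Math. Soc., 1983, 135--143.

\bibitem{MZ} D.~Mirandola and G.~Z\'emor, Critical pairs for the product Singleton bound, \emph{IEEE Trans. Inform. Theory} 61 (2015), 4928--4937.

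\bibitem{PR} P.~Pokora and J.~Ro\'e, The 21 reducible polars of Klein's quartic, \emph{Exp. Math.} 30 (2021), 1--18.

\bibitem{PR2} P.~Pokora and J.~Ro\'e, Harbourne constants, pull-back clusters and ramified morphisms, \emph{Results Math.} 74 (2019), article 109.

\bibitem{SS} G.~Scheja and U.~Storch, \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten, \emph{J. Reine Angew. Math.} 278/279 (1975), 174--190.

\bibitem{Sec} A.~Seceleanu, A homological criterion for the containment between symbolic and ordinary powers of some ideals of points in $\bbP^2$, \emph{J. Pure Appl. Algebra} 219 (2015), 4857--4871.

\bibitem{SzSz} T.~Szemberg and J.~Szpond, On the containment problem, \emph{Rend. Circ. Mat. Palermo (2)} 66 (2017), 233--245.

\end{thebibliography}}

\end{document}
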